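\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1truein]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Gn}{\mathbf{G}_n}
\newcommand{\Agg}{\mathrm{Agg}}
\newcommand{\Max}{\mathrm{Max}}
\newcommand{\Min}{\mathrm{Min}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Flog}{\mathcal{F}_{\mathrm{log}}}
\newcommand{\Fpoly}{\mathcal{F}_{\mathrm{logpoly}}}
\newcommand{\oa}{\overline{a}}
\newcommand{\ob}{\overline{b}}
\newcommand{\oi}{\overline{\imath}}
\newcommand{\ou}{\overline{u}}

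\title{A short proof of concentration for aggregate logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Benedikt and Zhukovskii stated a concentration theorem for all terms of a
real-valued logic with summation, maximum and minimum, evaluated on $G(n,p)$
with $p$ constant or $p=n^{-\alpha}$, $\alpha\in(0,1)$ irrational. We give a
short proof that covers both regimes with one induction, allows more
connectives, and uses no probabilistic tool beyond Markov's inequality. We
obtain their dense theorems, and their asymptotics for expectations in the
sparse regime, exactly as stated. The remaining assertion, concentration around
the mean in the sparse regime, is false as stated. We give a counterexample,
prove the assertion conditionally on an event of probability $1-o(1)$, and
determine the terms for which no conditioning is needed.
\end{abstract}

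\section{Introduction}\label{sec:intro}

A non-negative graph parameter \emph{concentrates} on the random graph $G(n,p)$
when the ratio between its value and its expectation tends to $1$. Standard
examples, for $p$ large enough, are
\begin{itemize}
\item the number of copies of a fixed graph~\cite{Rucinski};
\item the largest number of copies of a fixed rooted graph over a tuple of
roots~\cite{SpencerCount}, such as the maximum degree.
\end{itemize}
Both are built from the edge relation by arithmetic, sums over vertices and
maxima over vertices. Benedikt and Zhukovskii~\cite{BZ} introduced a logic of
such terms. Their main result, \cite[Theorems~5.2, 5.3 and~6.1]{BZ}, makes two
assertions for constant $p$ and for $p=n^{-\alpha}$ with irrational
$\alpha\in(0,1)$:
\begin{itemize}
\item[(A)] a closed term with relative Lipschitz connectives either vanishes
asymptotically or concentrates, in every $L_q$;
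\item[(B)] if the connectives are also asymptotically polynomial, then the term
either vanishes asymptotically or has expectation $(c+o(1))n^\gamma$.
\end{itemize}
This result contains the first-order (FO) zero-one laws of Glebskii et
al.~\cite{Glebskii} and Fagin~\cite{Fagin}, and of Shelah and
Spencer~\cite{SS}.

We give a simpler proof, which relies on no earlier result about random graphs.
Its idea is to evaluate a term inside an \emph{arbitrary} sufficiently closed
set that contains its arguments. The amount of closedness needed depends on the
term but not on the size of the set. Moreover, every small extension of a
closed set is sparse, so one moment estimate does all the extension counting.

One part of the statement has to be corrected. In the sparse regime (A) is
false, because a term can detect a rare clique and reward it with a large power
of $n$ (Claim~\ref{cl:counter}). We prove (A) in the dense regime and (B) in
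both regimes, unchanged. In the sparse regime we prove (A) conditionally on the
absence of small subgraphs that are too dense, an event of probability
$1-o(1)$. Remark~\ref{rk:exact} says exactly when the conditioning can be
dropped.

\paragraph{Organisation.}
Section~\ref{sec:prelims} defines the logic, and Section~\ref{sec:related}
credits the ideas we use. Section~\ref{sec:conn} treats connectives.
Section~\ref{sec:main} states and proves the main results.
Section~\ref{sec:comparison} compares the proof with that of~\cite{BZ}, and
Section~\ref{sec:discussion} has closing comments.

\paragraph{Notation and conventions.}
We put $[h]=\{1,\ldots,h\}$ and $[0]=\varnothing$. The tuples of vertices
$\oa,\ob$ always have distinct entries, and also stand for their sets of
entries. Asymptotic notation refers to $n\to\infty$, with $n\geq2$. Terms,
small graphs and their parameters are fixed, and implicit constants may depend
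on them.

\section{Preliminaries}\label{sec:prelims}

\paragraph{Graphs.}
For $S\subseteq V(G)$, let $G\upharpoonright S$ be the induced subgraph and
$e(S)$ its number of edges. The \emph{type} of $\oa=(a_1,\ldots,a_h)$ is the
graph on $[h]$ in which $i,j$ are adjacent exactly when $a_i,a_j$ are. We allow
$h=0$.

\paragraph{Erd\H{o}s--R\'enyi random graphs.}
Throughout, $\Gn\sim G(n,p)$ in one of two regimes:
\begin{itemize}
\item \emph{dense}: $p\in(0,1)$ is constant, and we put $\alpha=0$;
\item \emph{sparse}: $p=n^{-\alpha}$ for a fixed irrational $\alpha\in(0,1)$.
\end{itemize}

\paragraph{Probability and approximation.}
An event holds \emph{with high probability} (w.h.p.) if its probability is
$1-o(1)$, and \emph{with overwhelming probability} (w.o.p.) if its probability
is $1-n^{-\omega(1)}$. For $x,y\geq0$ we write $x\approx y$ if
$|x-y|\leq n^{-\varepsilon}y$ for large $n$. Here the constant $\varepsilon>0$
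and the threshold for $n$ depend only on the fixed data, and never on the
outcome of $\Gn$ or on a tuple of its vertices. In particular, $x\approx0$
means $x=0$. The relation $\approx$ is transitive and is preserved by sums,
maxima, minima and products of two factors.

A \emph{power sequence} is a sequence that is either identically zero, or
positive and equal to $(c+o(1))n^\gamma$ for some $c>0$ and $\gamma\in\R$.
Finite sums, products, maxima and minima of power sequences are power
sequences.

\paragraph{The logic.}
Let $\mathcal F$ be a class of functions $\R_{\geq0}^m\to\R_{\geq0}$, of
arbitrary arities $m$, called \emph{connectives}.

\begin{definition}[Terms \cite{BZ}]
The atomic terms of $\Agg_{\mathcal F}$ are the non-negative constants and the
indicators $\mathrm E(u,v)$ and $(u=v)$ of adjacency and equality. Further
terms are formed as $f(\tau_1,\ldots,\tau_m)$ with $f\in\mathcal F$, and as
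$\Sigma_v\tau$, $\Max_v\tau$ and $\Min_v\tau$, where $v$ ranges over all
vertices. There are also two averages: $\mathrm{Avg}_v\tau$ over all vertices,
and $\mathrm{LAvg}_{wEv}\tau$ over the neighbours $v$ of $w$, which is $0$ if
$w$ is isolated. A term without free variables is \emph{closed}.
\end{definition}

We use the same symbol for a term and for its value on $\Gn$.

\section{Related work}\label{sec:related}

To our knowledge, \cite{BZ} has the only previous proof of these results. We
keep its general plan: approximate open terms inductively by deterministic
sequences, and control expectations through a polynomial bound on all values.
For earlier convergence laws for logics with averaging, see~\cite{ABL}.

Closures and the distinction between sparse and dense extensions are due to
Shelah and Spencer~\cite{SS}. Spencer's book~\cite{Strange} presents them
together with the strategy of looking further ahead for outer quantifiers than
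for inner ones. Baldwin and Shelah~\cite{BS} proved the zero-one law using
Hrushovski's submodular predimension $\delta$ and extensions that are closed up
to a given size. Laskowski~\cite{Laskowski} simplified the model theory of the
limit theory. Our Lemma~\ref{lem:closure} belongs to this tradition. Its second
part is the argument of the finite closure theorem
\cite[Section~4.3]{Strange}, run over a closed base, where it becomes
deterministic.

Concentration of extension counts is due to Spencer~\cite{SpencerCount}. The
proof by central moments that we use goes back to Ruci\'nski's method for
subgraph counts~\cite{Rucinski}, and was applied to extensions by \v{S}ileikis
and Warnke~\cite[Appendix~A]{SW}. We include the short argument in
Lemma~\ref{lem:count}.

Our contribution is the form of the induction in Lemma~\ref{lem:main}, the
shortcuts it permits, and the treatment of expectations in the sparse regime.

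\section{Connective functions}\label{sec:conn}

A \emph{face} of $\R^m_{\geq0}$ is a set of the form
$\{x: x_i>0\text{ exactly for }i\in I\}$, where $I\subseteq[m]$.

\begin{definition}[Log-Lipschitz functions]
The class $\Flog$ consists of the functions $f:\R^m_{\geq0}\to\R_{\geq0}$ that,
on each face, either vanish identically, or are positive and satisfy
\begin{equation}\label{eq:loglip}
|\ln f(x)-\ln f(y)|\leq C\max_{i\in I}|\ln x_i-\ln y_i|
\end{equation}
for a constant $C$. Such an $f$ is \emph{asymptotically polynomial} if it maps
every $m$-tuple of power sequences to a power sequence. These functions form
the class $\Fpoly$.
\end{definition}

The \emph{relative Lipschitz} functions of~\cite{BZ} are defined in the same
way, with \eqref{eq:loglip} replaced by
\begin{equation}\label{eq:rellip}
\frac{|f(x)-f(y)|}{f(x)+f(y)}\leq C\,\frac{\|x-y\|}{\|x+y\|}.
\end{equation}
The meaning of ``asymptotically polynomial'' is the same there. For one
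variable, the link with the logarithmic metric is noted
in~\cite[Remark~4.2]{BZ}.

\begin{claim}\label{cl:contain}
Every relative Lipschitz function belongs to $\Flog$.
\end{claim}

\begin{proof}
Recall that $|a-b|/(a+b)=\tanh(|\ln a-\ln b|/2)$ for $a,b>0$. Take $x,y$ in a
face where $f>0$, and put $d=\max_{i\in I}|\ln x_i-\ln y_i|$ and
$D=|\ln f(x)-\ln f(y)|$. Then $|x_i-y_i|\leq(d/2)(x_i+y_i)$ for all $i$, so
\eqref{eq:rellip} gives $\tanh(D/2)\leq Cd/2$. Hence $D\leq2Cd$ whenever
$Cd\leq1$. For larger $d$, cut the segment from $\ln x$ to $\ln y$ into short
pieces and add up.
\end{proof}

The class $\Fpoly$ contains $x_1x_2$ and the function $\mathrm{inv}$ given by
$\mathrm{inv}(0)=0$ and $\mathrm{inv}(x)=1/x$ for $x>0$.\footnote{The product
is used as a connective in~\cite{BZ}, although it violates \eqref{eq:rellip} at
$x=(1,N)$, $y=(2,N)$ for large $N$. This is a further reason to work with
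$\Flog$.} Since
\[
\mathrm{Avg}_v\tau=(\Sigma_v\tau)\cdot\mathrm{inv}(\Sigma_v1),\qquad
\mathrm{LAvg}_{wEv}\tau=\bigl(\Sigma_v\,\mathrm E(w,v)\cdot\tau\bigr)\cdot
\mathrm{inv}\bigl(\Sigma_v\,\mathrm E(w,v)\bigr),
\]
we treat both averages as abbreviations from now on.

\begin{claim}[Stability and polynomial bounds]\label{cl:stable}
\leavevmode
\begin{itemize}
\item[(i)] If $f\in\Flog$ and $x_i\approx y_i$ for all $i$, then
$f(x)\approx f(y)$.
\item[(ii)] For every term $\tau\in\Agg_{\Flog}$ there is $K$ such that all
values of $\tau$ on graphs with $n\geq2$ vertices lie in
$\{0\}\cup[n^{-K},n^K]$.
\end{itemize}
\end{claim}

\begin{proof}
In (i), the points $x,y$ lie in the same face, and \eqref{eq:loglip} applies
unless $f$ vanishes there. Part (ii) follows by induction on $\tau$. It is
clear for atomic terms. Maxima and minima preserve $K$, and a summation adds at
most $1$ to it. For a connective, apply \eqref{eq:loglip} with all non-zero
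coordinates of $y$ equal to $1$.
\end{proof}

\section{Dense and sparse Erd\H{o}s--R\'enyi graphs}\label{sec:main}

\subsection{Main results}

By Claim~\ref{cl:contain}, the following theorems cover the languages
of~\cite{BZ}.

\begin{theorem}[Concentration for dense graphs]\label{th:dense}
In the dense regime, each closed $\tau\in\Agg_{\Flog}$ satisfies one of the
following:
\begin{itemize}
\item w.h.p.\ $\tau=0$, and $\tau\to0$ in $L_q$ for all $q>0$;
\item w.h.p.\ $\tau>0$, $\E\tau>0$ for large $n$, and $\tau/\E\tau\to1$ in
$L_q$ for all $q>0$.
\end{itemize}
\end{theorem}

\begin{theorem}[Growth of expectations]\label{th:growth}
In both regimes, each closed $\tau\in\Agg_{\Fpoly}$ satisfies one of the
following:
\begin{itemize}
\item w.h.p.\ $\tau=0$, and $\tau\to0$ in $L_q$ for all $q>0$;
\item $\E\tau=(c+o(1))n^\gamma$ for some $c>0$ and $\gamma\in\R$.
\end{itemize}
\end{theorem}

Let $\Omega_s$ be the event that every non-empty set $S$ of at most $s$
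vertices of $\Gn$ satisfies $\alpha e(S)<|S|$. In the dense regime it always
holds.

\begin{theorem}[Concentration for sparse graphs]\label{th:sparse}
In the sparse regime, for each closed $\tau\in\Agg_{\Flog}$ there is $s$ such
that $\Omega_s$ holds w.h.p.\ and the conclusion of Theorem~\ref{th:dense}
holds for $\Gn$ conditioned on $\Omega_s$.

Consequently, in the unconditioned graph, either w.h.p.\ $\tau=0$, or
$\tau/\E(\tau\mid\Omega_s)\to1$ in probability. In the second case, if
$\tau\in\Agg_{\Fpoly}$, then $\E(\tau\mid\Omega_s)=(c+o(1))n^\gamma$ for some
$c>0$ and $\gamma\in\R$.
\end{theorem}

In \cite[Theorem~6.1]{BZ} the conclusion of Theorem~\ref{th:dense} is asserted
for the sparse regime without conditioning. This fails for every $\alpha$.

\begin{claim}[The conditioning is necessary]\label{cl:counter}
In the sparse regime there is a closed term $\tau$, with relative Lipschitz and
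asymptotically polynomial connectives, such that w.h.p.\ $\tau=1$ while
$\E\tau\to\infty$.
\end{claim}

\begin{proof}
Fix $m$ with $\alpha(m-1)>2$. Let $x\wedge y$ be $1$ if $x,y>0$ and $0$
otherwise. Let $g(0)=1$ and $g(x)=x^{m^2}$ for $x>0$. Both connectives are of
the required kind. Put
\[
\kappa=\Max_{x_1}\cdots\Max_{x_m}\bigwedge_{i<j}\mathrm E(x_i,x_j),\qquad
\tau=g\bigl(\Sigma_v(\kappa\wedge(v=v))\bigr).
\]
Then $\tau=n^{m^2}$ if $\Gn$ has an $m$-clique, and $\tau=1$ otherwise. The
probability of an $m$-clique is at most $n^mp^{\binom m2}=o(1)$ and at least
$p^{\binom m2}\geq n^{-m^2/2}$. Hence $\E\tau\geq n^{m^2/2}$.
\end{proof}

\paragraph{Applications.}
Boolean connectives extend to functions that are constant on faces, so every FO
sentence is a $\{0,1\}$-valued term. Theorems~\ref{th:dense}
and~\ref{th:sparse} therefore give the zero-one laws
of~\cite{Fagin,Glebskii,SS}. Together with Theorem~\ref{th:growth}, they show
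that every bounded closed term of $\Agg_{\Fpoly}$ converges in probability to a
constant.

\paragraph{Proof strategy.}
We show that, inside a sufficiently closed tuple $\oa$, the value of a term is
determined up to $\approx$ by the type of $\oa$. To aggregate over a new vertex
$v$, we replace $\oa\cup\{v\}$ by its closure. This closure is unique and adds
boundedly many vertices (Lemma~\ref{lem:closure}), and we can count how often
each of its possible types occurs (Lemma~\ref{lem:closedcount}). The aggregate
then becomes a finite sum, maximum or minimum of known sequences.

\subsection{Closures and extensions}

For a vertex set $S$ in a graph, put $\delta(S)=|S|-\alpha e(S)$. For a graph
$F$ we write $\delta(F)=\delta(V(F))$. Since
$e(S\cup T)+e(S\cap T)\geq e(S)+e(T)$, we have
\begin{equation}\label{eq:submod}
\delta(S\cup T)-\delta(T)\leq\delta(S)-\delta(S\cap T).
\end{equation}
For an integer $r\geq1$, let
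$\eta_r=\min\{|v-\alpha e|:v\in[r],\ e\in\mathbb Z_{\geq0}\}$. This number is
positive, as $\alpha$ is zero or irrational. Adding between $1$ and $r$
vertices to a set changes $\delta$ by at least $\eta_r$ in absolute value.

\begin{definition}[Closed and generated sets]
A vertex set $A$ is \emph{$r$-closed} if $\delta(B)>\delta(A)$ for all
$B\supsetneq A$ with $|B\setminus A|\leq r$.

An \emph{$r$-step} leads from $A$ to a set $B\supsetneq A$ such that
$|B\setminus A|\leq r$ and $\delta(B)<\delta(S)$ whenever
$A\subseteq S\subsetneq B$. A set $B$ is \emph{$r$-generated} by $A$ if it is
reached from $A$ by zero or more $r$-steps.
\end{definition}

Each $r$-step lowers $\delta$ by at least $\eta_r$. Whether $A$ generates $B$
depends only on the subgraph induced on $B$. An $s$-closed set is $r$-closed
for all $r\leq s$. In the dense regime all sets are closed and there are no
steps.

\begin{lemma}[Closures]\label{lem:closure}
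In any finite graph the following hold.
\begin{itemize}
\item[(i)] Every set $S$ $r$-generates exactly one $r$-closed set, denoted
$\cl_r(S)$.
\item[(ii)] Let $\ell=r(\lfloor1/\eta_r\rfloor+1)$. If $A$ is
$(\ell+r)$-closed and $v\notin A$, then
$|\cl_r(A\cup\{v\})\setminus A|\leq\ell$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If $B$ is not $r$-closed, take a minimal $B'\supsetneq B$ with
$|B'\setminus B|\leq r$ and $\delta(B')<\delta(B)$. This is an $r$-step, and
repeating it we reach an $r$-closed set. For uniqueness, note that an $r$-step
from $B$ to $B'$ cannot leave an $r$-closed set $C\supseteq B$. Otherwise
$1\leq|B'\setminus C|\leq r$, and \eqref{eq:submod} would give
\[
\delta(B'\cup C)-\delta(C)\leq\delta(B')-\delta(B'\cap C)<0.
\]
So any two $r$-closed sets generated by $S$ contain each other.

(ii) Let $t=\lfloor1/\eta_r\rfloor+1$. Making $t$ steps from $A\cup\{v\}$ would
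give a set $B$ with $|B\setminus A|\leq1+rt\leq\ell+r$ and
$\delta(B)\leq\delta(A)+1-t\eta_r<\delta(A)$, which is impossible. Hence the
closure has at most $1+r(t-1)\leq\ell$ vertices outside $A$.
\end{proof}

\begin{definition}[Sparse extensions]
Let $H$ be a graph on $[h]$. An \emph{extension} of $H$ by $m$ vertices is a
graph $F$ on $[h+m]$ with $F\upharpoonright[h]=H$. It is \emph{sparse} if
$\delta(S)>\delta(H)$ whenever $[h]\subsetneq S\subseteq V(F)$. If $F$ has $e$
edges and $e'$ non-edges that are not contained in $[h]$, we put
\[
\mu(H,F)=n^mp^e(1-p)^{e'}.
\]
\end{definition}

In both regimes, $\mu(H,F)=(c+o(1))n^{\delta(F)-\delta(H)}$ for some $c>0$. The
definitions also give the following observation.
\begin{equation}\label{eq:key}
\text{If $\oa$ is $s$-closed and $|\ob|\leq s$, then the type of $(\oa,\ob)$ is
a sparse extension of that of $\oa$.}
\end{equation}

\begin{lemma}[Extension counts]\label{lem:count}
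Let $F$ be a sparse extension of $H$ by $m\geq1$ vertices. Then w.o.p., for
every $\oa$ of type $H$, the number of $\ob$ such that $(\oa,\ob)$ has type $F$
is $\approx\mu(H,F)$.
\end{lemma}

\begin{proof}
Write $\mu=\mu(H,F)$ and $\eta=\eta_m$, and fix any $h$-tuple $\oa$. For an
$m$-tuple $\ob$ disjoint from $\oa$, let $I_{\ob}$ indicate that $(\oa,\ob)$
agrees with $F$ on all pairs not contained in $\oa$. Put
$\pi=\E I_{\ob}\leq p^e$ and $X=\sum_{\ob}I_{\ob}$. Then
$\E X=(1+O(1/n))\mu$, and $X$ is the required count if $\oa$ has type $H$. For
a fixed integer $t\geq1$,
\[
\E(X-\E X)^{2t}=\sum_{\ob_1,\ldots,\ob_{2t}}\E\prod_{j=1}^{2t}(I_{\ob_j}-\pi).
\]
Let $E_j$ be the set of $e$ pairs that $I_{\ob_j}$ requires to be edges.
Expanding the product shows that a summand has absolute value at most
$4^tp^{|E_1\cup\cdots\cup E_{2t}|}$.

Join two indices if their tuples share a vertex. If some index is isolated, its
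factor is independent of the others and the summand is zero. So we may assume
that there are at most $t$ connected components. Group these summands by the
pattern of coincidences between entries; there are $O(1)$ patterns. Given a
pattern, order the indices so that each one, except the first of its component,
is joined to an earlier one.

Let $S_j\subseteq V(F)$ consist of $[h]$ and the positions in $(\oa,\ob_j)$ of
the vertices that occur in earlier tuples. Then $\ob_j$ brings $h+m-|S_j|$ new
vertices, and $E_j$ brings at least $|E(F)|-e(S_j)$ new pairs. As
$p\leq n^{-\alpha}$, the pattern contributes
\[
O\Bigl(\prod_{j=1}^{2t}n^{\delta(F)-\delta(S_j)}\Bigr).
\]
Since $F$ is sparse, every factor is $O(\mu)$, and it is $O(\mu n^{-\eta})$
when $S_j\neq[h]$. The latter holds for at least $t$ indices. Therefore
$\E(X-\E X)^{2t}=O(\mu^{2t}n^{-\eta t})$, and Markov's inequality gives
\[
\Prob\bigl(|X-\E X|>n^{-\eta/4}\mu\bigr)=O(n^{-\eta t/2}).
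\]
As $t$ is arbitrary, a union bound over $\oa$ completes the proof.
\end{proof}

\begin{lemma}[Closed extension counts]\label{lem:closedcount}
Let $F$ be a sparse extension of $H$ by $m\geq1$ vertices, and let
$s\geq m+r$. Then w.o.p., for every $s$-closed $\oa$ of type $H$, the number of
$\ob$ such that $(\oa,\ob)$ has type $F$ and is $r$-closed is
$\approx\mu(H,F)$.
\end{lemma}

\begin{proof}
Suppose that $(\oa,\ob)$ has type $F$ and is not $r$-closed. Appending at most
$r$ vertices to it gives a tuple of some type $F'$ with
$\delta(F')\leq\delta(F)-\eta_r$. By \eqref{eq:key}, $F'$ is a sparse extension
of $H$. Apply Lemma~\ref{lem:count} to the finitely many such $F'$: w.o.p., for
every $\oa$ as in the statement, the number of these $\ob$ is
$O(n^{-\eta_r}\mu(H,F))$. Subtract this from the count that
Lemma~\ref{lem:count} gives for $F$.
\end{proof}

\subsection{Proofs of Theorems~\ref{th:dense}, \ref{th:growth}
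and~\ref{th:sparse}}

All three theorems follow from one statement about open terms.

\begin{lemma}[Term approximation in closed sets]\label{lem:main}
For every term $\tau(x_1,\ldots,x_k)\in\Agg_{\Flog}$ there is an integer
$s=s(\tau)\geq1$ with the following property. For every $h\geq0$, every graph
$H$ on $[h]$ and every $\oi=(i_1,\ldots,i_k)\in[h]^k$, there is a deterministic
sequence $\varphi_n=\varphi^\tau_n(H,\oi)$, either identically zero or
positive, such that w.o.p.
\[
\tau(a_{i_1},\ldots,a_{i_k})\approx\varphi_n
\qquad\text{for every $s$-closed tuple $\oa$ of type $H$.}
\]
If $\tau\in\Agg_{\Fpoly}$, then $\varphi_n$ is a power sequence.
\end{lemma}

We deduce the theorems first. Fix a closed term $\tau$. Let $s=s(\tau)$, let
$K$ be given by Claim~\ref{cl:stable}(ii), and write $\varphi_n(H)$ for the
sequences of Lemma~\ref{lem:main}.

For a fixed tuple $\oa$, being $s$-closed depends only on the pairs not
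contained in $\oa$, so it is independent of the type of $\oa$. It fails only if
some $v\in[s]$ further vertices bring $e$ further edges with
$v-\alpha e\leq-\eta_s$. The expected number of such vertex sets is
$O(n^{v-\alpha e})$ for each $v,e$. Hence
\begin{equation}\label{eq:fixed}
\Prob(\oa\text{ is $s$-closed}\mid\oa\text{ has type }H)=1-O(n^{-\eta_s}).
\end{equation}

\begin{proof}[Proofs of Theorems~\ref{th:dense} and~\ref{th:sparse}]
The event $\Omega_s$ says that the empty tuple is $s$-closed. It holds w.h.p.\
by \eqref{eq:fixed}, and always in the dense regime. Condition on it and write
$\E_*$ for the conditional expectation. By Lemma~\ref{lem:main} with $h=0$,
w.o.p.\ $\tau\approx\varphi_n:=\varphi_n(\varnothing)$.

If $\varphi_n\equiv0$, then w.o.p.\ $\tau=0$, and
$\E_*\tau^q\leq n^{Kq-\omega(1)}\to0$.

Otherwise w.o.p.\ $0<\tau\leq2\varphi_n$, so $\varphi_n\geq n^{-K}/2$ for large
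$n$. Thus $\tau/\varphi_n\leq2n^{2K}$ always holds, and for some
$\varepsilon>0$,
\[
\E_*|\tau/\varphi_n-1|^q\leq n^{-\varepsilon q}+n^{2Kq-\omega(1)}\to0.
\]
Taking $q=1$ gives $\E_*\tau=(1+o(1))\varphi_n$. Therefore
$\tau/\E_*\tau\to1$ in every $L_q$. The last assertion of
Theorem~\ref{th:sparse} holds because $\varphi_n$ is then a power sequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:growth}]
We split the expectation according to the type of $C=\cl_s(\varnothing)$. Let
$\mathcal H$ be the set of graphs $H$ on $[h]$, $h\geq0$, whose vertex set is
$s$-generated by $\varnothing$. In the dense regime it contains only the graph
with no vertices. By Lemma~\ref{lem:closure}(i), a tuple is an ordering of $C$
exactly when it is $s$-closed and its type is in $\mathcal H$. By
\eqref{eq:fixed}, a fixed $h$-tuple is $s$-closed and has type $H$ with
probability $(1+o(1))n^{-h}\mu(\varnothing,H)$. By Lemma~\ref{lem:main},
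w.o.p.\ this event implies $\tau\approx\varphi_n(H)$.

Fix an integer $t\geq1$. If $|C|>st$, then the first $t$ steps towards $C$
produce a set $S$ with $|S|\leq st$ and $\delta(S)\leq-t\eta_s$. The expected
number of such sets is $O(n^{-t\eta_s})$. Since $\tau\leq n^K$, and a set of
size $h$ has $h!$ orderings, we obtain for every fixed $q>0$
\begin{equation}\label{eq:moments}
\E\tau^q=(1+o(1))\sum_{\substack{H\in\mathcal H\\ |V(H)|\leq st}}
\frac{\mu(\varnothing,H)}{|V(H)|!}\,\varphi_n(H)^q+O(n^{Kq-t\eta_s}).
\end{equation}

If $\varphi_n(H)\equiv0$ for all $H\in\mathcal H$, then $\tau=0$ w.h.p., and
taking $t$ large gives $\E\tau^q\to0$. Otherwise fix $H_0\in\mathcal H$ with
$\varphi_n(H_0)>0$ and put $q=1$. Choose $t$ so large that $H_0$ appears in
\eqref{eq:moments} and the error term is negligible compared with its summand.
The sum is then a positive power sequence, and $\E\tau$ is asymptotic to it.
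\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
We use induction on $\tau$. Fix $H$ and $\oi$, and write
$\ou=(a_{i_1},\ldots,a_{i_k})$. Each step invokes finitely many events that
hold w.o.p., and we assume that all of them occur.

\paragraph{Atomic cases.}
The value $\tau(\ou)$ is determined by $H$ and $\oi$. Let $\varphi_n$ be this
value, and let $s=1$.

\paragraph{Function application.}
Let $\tau=f(\tau_1,\ldots,\tau_m)$ and $s=\max_js(\tau_j)$. An $s$-closed tuple
is $s(\tau_j)$-closed for each $j$, so
$\tau_j(\ou)\approx\varphi_n^{\tau_j}(H,\oi)$. By Claim~\ref{cl:stable}(i), we
may take
\[
\varphi_n=f\bigl(\varphi_n^{\tau_1}(H,\oi),\ldots,
\varphi_n^{\tau_m}(H,\oi)\bigr).
\]
The argument of $f$ stays in one face as $n$ varies, so $\varphi_n$ is
identically zero or positive. If $\tau\in\Agg_{\Fpoly}$, it is a power sequence
by the definition of $\Fpoly$.

\paragraph{Aggregation.}
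Let $\tau$ be $\Sigma_v\sigma$, $\Max_v\sigma$ or $\Min_v\sigma$, where
$\sigma=\sigma(x_1,\ldots,x_k,v)$. Put
\[
r=s(\sigma),\qquad \ell=r(\lfloor1/\eta_r\rfloor+1),\qquad s=\ell+r.
\]
Let $\mathcal E$ be the finite set of sparse extensions $F$ of $H$ by
$m_F\in[\ell]$ vertices in which $V(F)$ is $r$-generated by $[h+1]$. It is
non-empty, since it contains the extension by one isolated vertex.

Let $\oa$ be $s$-closed of type $H$. For $F\in\mathcal E$, let $W_F$ be the set
of tuples $\ob$ such that $(\oa,\ob)$ has type $F$ and is $r$-closed. For every
$v\notin\oa$ we claim:
\begin{equation}\label{eq:witness}
\begin{gathered}
\text{the tuples in $\textstyle\bigcup_{F\in\mathcal E}W_F$ that begin with $v$
are exactly}\\
\text{the orderings of $\cl_r(\oa\cup\{v\})\setminus\oa$ that begin with $v$.}
\end{gathered}
\end{equation}
Indeed, if $\ob\in W_F$, then $\oa\cup\ob$ is $r$-closed and is $r$-generated
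by $\oa\cup\{b_1\}$, so it is the closure of that set by
Lemma~\ref{lem:closure}(i). Conversely, an ordering $\ob$ as in
\eqref{eq:witness} has length at most $\ell$ by Lemma~\ref{lem:closure}(ii).
The type of $(\oa,\ob)$ is then a sparse extension of $H$ by \eqref{eq:key},
and so it belongs to $\mathcal E$.

Lemma~\ref{lem:closedcount} gives $|W_F|\approx\mu(H,F)$, and in particular
$W_F\neq\varnothing$. The induction hypothesis, applied to the $r$-closed
tuples $\oa$ and $(\oa,\ob)$, gives
\begin{align*}
\sigma(\ou,a_j)&\approx\psi_j:=\varphi^\sigma_n(H,(\oi,j))
&&\text{for all }j\in[h],\\
\sigma(\ou,b_1)&\approx\psi_F:=\varphi^\sigma_n(F,(\oi,h+1))
&&\text{for all }F\in\mathcal E,\ \ob\in W_F.
\end{align*}
By \eqref{eq:witness}, every $v\notin\oa$ is the first entry of exactly
$(m-1)!$ of these tuples $\ob$, all of the same length $m$. Therefore
\[
\sum_v\sigma(\ou,v)
=\sum_{j\in[h]}\sigma(\ou,a_j)
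+\sum_{F\in\mathcal E}\sum_{\ob\in W_F}\frac{\sigma(\ou,b_1)}{(m_F-1)!}
\approx\sum_{j\in[h]}\psi_j
+\sum_{F\in\mathcal E}\frac{\mu(H,F)}{(m_F-1)!}\,\psi_F.
\]
For a summation, let $\varphi_n$ be the right-hand side. For a maximum or a
minimum, let $\varphi_n$ be the maximum or the minimum of all the $\psi_j$ and
$\psi_F$. This works because each value $\sigma(\ou,v)$ is approximated by one
of these numbers, and each of them approximates some value. In all three cases
$\varphi_n$ is identically zero or positive, and it is a power sequence if all
the $\psi_j$ and $\psi_F$ are.
\end{proof}

\begin{remark}[When no conditioning is needed]\label{rk:exact}
Let $\tau\in\Agg_{\Flog}$ be closed. Put $\varphi_n^*=\varphi_n(\varnothing)$
if this sequence is positive, and $\varphi_n^*=1$ otherwise. In the sparse
regime, the conclusion of Theorem~\ref{th:dense} holds for $\tau$ if and only
if
\[
\varphi_n(H)\leq n^{o(1)}\varphi_n^*\qquad\text{for every }H\in\mathcal H.
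\]
Indeed, $\tau/\varphi_n^*$ tends in probability to $1$ or to $0$, so the
conclusion is equivalent to each moment of $\tau/\varphi_n^*$ being bounded.
The derivation of \eqref{eq:moments} is valid for all of $\Agg_{\Flog}$, and
$\varphi_n^*\geq n^{-K}/2$. Hence the moments are bounded exactly when
$n^{\delta(H)}(\varphi_n(H)/\varphi_n^*)^q=O(1)$ for all $H\in\mathcal H$ and
all $q>0$. As $\delta(H)\leq0$, with equality only for the graph with no
vertices, this is the stated condition.
\end{remark}

\section{Comparison with previous results}\label{sec:comparison}

The proof above dispenses with the following parts of the argument
in~\cite{BZ}.
\begin{itemize}
\item \emph{Separate dense and sparse inductions.} The dense regime is the case
$\alpha=0$, in which all closures are trivial.
\item \emph{The finite closure theorem and rapid sequences.} The bound in
Lemma~\ref{lem:closure}(ii) is deterministic and does not involve $|A|$. The
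same closed tuple serves for all arguments of a connective, so closures of
different subtuples are never compared.
\item \emph{Extensions that are not sparse.} To show that most copies of an
extension are closed, \cite[Theorem~6.12]{BZ} splits a larger extension into a
dense and a sparse part, and bounds the former by a union bound over subgraphs
of polynomial size. Over a closed base, \eqref{eq:key} excludes the dense part.
\item \emph{Concentration inequalities.} Lemma~\ref{lem:count} replaces the
martingale bound, the decomposition into strictly balanced pairs, and the
appeal to~\cite{SpencerCount} or~\cite{KimVu}.
\item \emph{The calculus of relative Lipschitz functions.} The two properties
that are needed follow at once from \eqref{eq:loglip}.
\end{itemize}

The sparse approximation lemma of~\cite{BZ} is conditional on events that can
fail with polynomially small probability. Such failures can dominate the
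expectation of a polynomially large term, which explains
Claim~\ref{cl:counter}. Lemma~\ref{lem:main} holds w.o.p.\ for all closed
tuples at once, including those of rare types. This is what allows us to keep
Theorem~\ref{th:growth} unconditional.

\section{Discussion}\label{sec:discussion}

Irrationality of $\alpha$ enters only through $\eta_r>0$. The proof gives a
relative error $n^{-\varepsilon}$ for each term, and we have not tried to
optimise $\varepsilon$. In particular, we do not address the sharper error
terms discussed in~\cite{BZ}, nor the separate convergence law proved there for
Lipschitz connectives without summation.

In the sparse regime a closed term of $\Agg_{\Fpoly}$ has a typical order of
growth, given by Theorem~\ref{th:sparse}, and an order of growth in
expectation, given by \eqref{eq:moments}. These can differ. It would be useful
to have a broad syntactic condition under which they agree.

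\end{document}
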